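\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
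\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pis}{\pi^\sharp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}

\title{Characteristic leaves and the structure of Poisson cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Poisson cohomology of a generically symplectic variety is
governed by its characteristic symplectic leaves, with no assumption on the
singularities of the degeneracy divisor. Firstly, the cohomology of the open
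leaf always splits off as a direct summand, and the complementary complex is
supported exactly on the closure of the other characteristic leaves. Secondly,
for every holonomic Poisson variety, we express the composition factors of the
Poisson $\cD$-module in terms of flat connections on the characteristic leaves.
Finally, we prove that this module is regular if and only if a single closed
one-form on each characteristic leaf has logarithmic poles. The condition can
fail: we give a holonomic Poisson structure on $\CC^4$ whose formal and
convergent Poisson cohomologies differ.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\X,\pi)$ be a smooth connected complex algebraic Poisson variety of
dimension $n$. Its deformations are controlled by the Poisson cohomology
$\HH^\bullet_\pi(\X)$, the hypercohomology of the polyvector fields with
differential $\dd_\pi=[\pi,-]$. Pym and Schedler~\cite{PS} encoded this
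differential in a complex $\cM^\bullet_\pi$ of $\cD_\X$-modules, and called
$\pi$ \defn{holonomic} when that complex is. In this case $\cM_\pi^\bullet$
reduces to a single module $\cM_\pi$, and they proposed the description of its
composition factors as a problem for future work.

The calculations made since then point to the \defn{characteristic} symplectic
leaves, those to which the modular vector field is tangent. These calculations
cover surfaces with quasi-homogeneous degeneracy curves~\cite{Goto,PS},
normal crossings divisors~\cite{MPS20}, and Hilbert schemes of surfaces in
degrees at most two~\cite{MPS22,Ran}. Each depends on knowing the singularities
of the Poisson structure explicitly. Our goal is to establish the general
picture, and it has three parts:
\begin{enumerate}
\item the contribution of the open leaf
\item composition factors
\item regularity
\end{enumerate}
All three rest on one vanishing statement at non-characteristic points, and
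none uses a normal form.

\subsection{The open leaf}

Suppose that $\pi$ is generically symplectic. Let $j:\U\hookrightarrow\X$ be
the open leaf, and let $\D=\X\setminus\U$ be the degeneracy divisor, cut out by
the Pfaffian $\pi^{n/2}$. Write $\Sigma\subset\D$ for the closure of the union
of the characteristic leaves other than $\U$. Our first result allows $\D$ to
be non-reduced, and does not assume holonomicity.

\begin{theorem}\label{thm:split}
If $\pi$ is generically symplectic, there is a canonical decomposition
\[
\cM^\bullet_\pi\cong j_*\cK_\U[-n]\oplus\cC^\bullet
\]
in the derived category of right $\cD_\X$-modules, where $\cK_\U$ is the
canonical bundle and the support of $\cC^\bullet$ is exactly $\Sigma$.
Consequently
\[
\HH^\bullet_\pi(\X)\cong\HH^\bullet(\U;\CC)\oplus\HH^\bullet_{\pi,\Sigma}(\X),
\]
where the last term is Poisson cohomology with supports in $\Sigma$. The
restriction $\HH^i_\pi(\X)\to\HH^i(\U;\CC)$ is surjective for all $i$. It is
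bijective for $i<\codim\Sigma$, and for all $i$ if $\Sigma$ is empty.
\end{theorem}

For instance, if $\pi$ is holonomic and $\D$ is normal, then
$\codim\Sigma\ge4$. The restriction is then bijective for $i\le3$, a range that
includes both first-order deformations and their obstructions. Under the same
hypotheses, it was shown in~\cite{PS} to be bijective for $i\le1$ and injective
for $i=2$. In Section~\ref{sec:examples} we apply the theorem to Hilbert schemes
and to the Lie algebras of affine transformations.

\subsection{Composition factors}

Now suppose that $\pi$ is holonomic. There are then finitely many
characteristic leaves $j_\bS:\bS\hookrightarrow\X$, and they are locally closed.
The cohomology modules of $j_\bS^!\cM_\pi$ are vector bundles with flat
connection on $\bS$. We write $\cV_\bS$ for their alternating sum, a virtual
connection. All direct images below are derived.

\begin{theorem}\label{thm:factors}
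If $\pi$ is holonomic, then
\begin{equation}\label{eq:main}
[\cM_\pi]=\sum_{\bS\ \mathrm{characteristic}}[\,j_{\bS*}\cV_\bS\,]
\end{equation}
in the Grothendieck group of holonomic $\cD_\X$-modules. The Euler
characteristic of the formal Poisson cohomology at a point $x\in\X$ is
$\rank\cV_\bS$ if $x$ lies on a characteristic leaf $\bS$, and is zero
otherwise.
\end{theorem}

The module $\cM_\pi$ usually does have composition factors supported on
families of non-characteristic leaves. The theorem says that they are all
determined by the connections on the characteristic ones. The closest earlier
result is due to Matviichuk, Pym and Schedler~\cite{MPS20}. For a normal
crossings divisor they construct a weight filtration whose graded pieces extend
rank-one local systems on characteristic leaves, and they split it under a
nonresonance condition. Their description is finer than \eqref{eq:main} in that
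case: beyond the summand in Theorem~\ref{thm:split}, we do not determine how the
composition factors are glued.

\subsection{Regularity}

A characteristic leaf $\bS$ carries a canonical flat connection on
$\cK_\X|_\bS$, given by Lie derivatives along Hamiltonian vector fields. A local
volume form on $\X$ turns it into a closed one-form $\eta_\bS$ on $\bS$, which
we call the \defn{modular form}. We call a holonomic module \defn{regular} if
its analytification is; thus no condition is imposed at infinity.

\begin{theorem}\label{thm:regular}
If $\pi$ is holonomic, the following statements are equivalent:
\begin{enumerate}
\item The module $\cM_\pi$ is regular.
\item For every characteristic leaf $\bS$, the form $\eta_\bS$ has at most
simple poles along the boundary divisors in the normalization of
$\overline\bS$.
\item At every point of $\X$, the natural map from the Poisson cohomology of
convergent germs to that of formal germs is an isomorphism.
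\end{enumerate}
If they hold and $\X$ is projective, then the topological Euler characteristics
satisfy
\[
\chi(\X)=\sum_\bS\rank(\cV_\bS)\,\chi(\bS).
\]
\end{theorem}

A holonomic Poisson structure is log symplectic~\cite{PS}, so one might expect
these conditions to be automatic. They are not.

\begin{theorem}\label{thm:example}
The Poisson structure
\[
\pi=v\,\partial_x\wedge\partial_v+(y^2-u)\,(u\partial_u-\partial_x)\wedge\partial_y
\]
on $\CC^4$ is holonomic, but $\cM_\pi$ is not regular.
\end{theorem}

\subsection{Method of proof}

At a non-characteristic point, some Hamiltonian vector field vanishes and has
nonzero divergence. It acts null-homotopically on the Poisson complex with
coefficients in any $\cD$-module, by the homotopy formula that is used
in~\cite{PS} to bound the characteristic variety. We take as coefficients a
module that consists of functions in some of its eigendirections and of delta
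functions in the others. The directions can be chosen so that all weights lie
strictly on one side of zero, and the complex is then acyclic.

This is a version of the hyperbolic restriction studied by
Braden~\cite{Braden}, carried out without a torus action. Our comparison with
ordinary restriction is a variant of Laumon's theorem~\cite{Laumon} that $j_!$
and $j_*$ agree on Grothendieck groups. The splitting in
Theorem~\ref{thm:split} comes from duality and the negativity of the roots of
the Bernstein--Sato polynomial, in the spirit of Narv\'aez Macarro's work on
free divisors~\cite{NM}.

\section{The Poisson $\cD$-module}\label{sec:prelim}

\subsection{Characteristic points}

We write $H_f=\{f,-\}=\pis(\dd f)$. Given a local volume form, the modular
vector field is the derivation $\zeta(f)=\mathrm{div}(H_f)$. A point $x$ is
\defn{characteristic} if $\zeta(x)$ lies in the image of $\pis_x$; this does not
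depend on the volume form. The kernel $\fg_x$ of $\pis_x$ is a Lie algebra, and
\begin{equation}\label{eq:trace}
\theta(\zeta)=\tr(\ad\theta)\qquad\text{for }\theta\in\fg_x.
\end{equation}
Indeed, if $\theta=\dd f(x)$, then $H_f$ vanishes at $x$, and its divergence
there is the trace of its action on $\mathsf{T}^*_x\X$. It acts on $\fg_x$ by
$\ad\theta$, and it preserves the symplectic form on the quotient. Thus $x$ is
characteristic if and only if $\fg_x$ is unimodular. The characteristic points
of any given rank form a locally closed subvariety, which is a union of leaves.

\subsection{The complex and its homotopies}

The complex $\cM^\bullet_\pi=\wedge^\bullet\cT_\X\otimes_{\cO_\X}\cD_\X$ of right
modules lies in degrees $0,\dots,n$. For a left module $\cN$, the tensor product
\[
\cM_\pi^\bullet\otimes_{\cD_\X}\cN=(\wedge^\bullet\cT_\X\otimes_{\cO_\X}\cN,\dd_\pi)
\]
is the Chevalley--Eilenberg complex of the Lie algebroid $\Omega^1_\X$ with
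coefficients in $\cN$. Every one-form $\theta$ gives a null-homotopic operator
\begin{equation}\label{eq:cartan}
L_\theta=\dd_\pi\iota_\theta+\iota_\theta\dd_\pi.
\end{equation}
It acts on $\cN$ by the vector field $\pis\theta$, and on polyvectors by the
dual of the Koszul bracket
\[
[\theta,\alpha]=\mathrm{Lie}_{\pis\theta}\,\alpha-\iota_{\pis\alpha}\dd\theta .
\]

We use the following facts from~\cite[Sections 2--4]{PS}.
\begin{itemize}
\item The characteristic variety of $\cM_\pi^\bullet$ is contained in the union
of the conormal bundles of the symplectic leaves, and is annihilated by $\zeta$.
It contains the conormal bundle of every characteristic leaf.
\item Locally, the top cohomology of $\cM_\pi^\bullet$ is
\begin{equation}\label{eq:top}
\cM_\pi=\cD_\X\Big/\sum_f\,(H_f-\zeta(f))\,\cD_\X.
\end{equation}
If $\pi$ is holonomic, then $\cM^\bullet_\pi\cong\cM_\pi[-n]$.
\item Holonomicity at a point depends only on the transverse Poisson structure.
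A Poisson surface is holonomic if and only if its degeneracy curve is reduced.
A holonomic structure is generically symplectic with $\D$ reduced, and smooth
points of $\D$ are not characteristic.
\end{itemize}
If $\pi$ is holonomic, the first fact forces the characteristic points of rank
$2r$ to form a variety of pure dimension $2r$. It is smooth because Hamiltonian
flows are transitive on leaves, so its components are the characteristic leaves
of that dimension.

Our general reference for $\cD$-modules is~\cite{HTT}. We pass between left and
right modules by tensoring with the canonical bundle. For a smooth locally
closed subvariety $\bS$, we normalize $j_\bS^!$ so that $j_{\bS*}j^!_\bS$ is local
cohomology along $\bS$.

\section{Hyperbolic restriction}\label{sec:hyperbolic}

\subsection{Test modules}

Let $\Z\subset\X$ be an irreducible subvariety of codimension $c$, with function
field $K$. Let $\m$ be the maximal ideal of its local ring, and let $\cR$ be the
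stalk of $\cD_\X$ at its generic point. Choose \'etale coordinates $(u,y)$ there,
such that $y_1,\dots,y_c$ generate $\m$, and put
$\partial_i=\partial/\partial y_i$. The coordinates identify the completed local
ring with $K[[y]]$. Let $\cD_K=K\langle\partial_u\rangle$, and grade the algebra
\[
\cA=\cD_K\langle y_1,\dots,y_c,\partial_1,\dots,\partial_c\rangle
\]
by $\deg y_i=1$, $\deg\partial_i=-1$ and $\deg\cD_K=0$. Taylor expansion writes
each element of $\cR$ as a series of homogeneous elements of $\cA$, with degrees
bounded below. The lowest degree defines the decreasing $V$-filtration on $\cR$,
and $\gr\cR=\cA$. Vector fields tangent to $\Z$ lie in $V^0\cR$.

For $I\subset\{1,\dots,c\}$, consider the graded $(\cA,\cD_K)$-bimodule
\[
T_I=\cA\Big/\Big(\sum_{i\in I}\cA\,\partial_i+\sum_{i\notin I}\cA\,y_i\Big)
\;\cong\;K[\,y_i\ (i\in I),\ \partial_i\ (i\notin I)\,]\otimes_K\cD_K.
\]
Let $\widehat T_I$ be the space of series of homogeneous elements of $T_I$ with
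degrees bounded below. It is an $(\cR,\cD_K)$-bimodule with a complete and
exhaustive filtration, whose associated graded is $T_I$. For a bounded complex
$\cN$ of right $\cD_\X$-modules, we localize at the generic point of $\Z$ and set
\[
\Phi_I(\cN)=\cN\otimes^L_\cR\widehat T_I .
\]
For $I=\varnothing$ we have $\widehat T_\varnothing=\cR/\cR\m$, so
$\Phi_\varnothing$ is the generic stalk of $j_\Z^![c]$. By a \defn{connection over
$K$} we mean a $\cD_K$-module of finite dimension over $K$.

\begin{lemma}\label{lem:supported}
Suppose that $\cN$ is supported on $\Z$ near the generic point of $\Z$. If
$\Phi_I(\cN)=0$ for some $I$, then $\cN$ vanishes at the generic point of $\Z$.
\end{lemma}

\begin{proof}
By Kashiwara's equivalence, $\cN\cong\cP\otimes^L_{\cD_K}(\cR/\m\cR)$ for a complex
$\cP$ of $\cD_K$-modules. Now $(\cR/\m\cR)\otimes^L_\cR\widehat T_I$ is the Koszul
complex of $y_1,\dots,y_c$ on $\widehat T_I$. It can be computed one graded piece
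at a time, and its cohomology is a single copy of $\cD_K$, in degree $|I|-c$.
Hence $\Phi_I(\cN)$ is a shift of $\cP$.
\end{proof}

\begin{lemma}\label{lem:class}
If $\cN$ is holonomic, then the cohomology of $\Phi_I(\cN)$ consists of finitely
many connections over $K$, and in their Grothendieck group we have
\[
[\Phi_I(\cN)]=(-1)^{|I|}\,[\Phi_\varnothing(\cN)].
\]
\end{lemma}

\begin{proof}
We may assume that $\cN$ is a module. Equip it with its Kashiwara--Malgrange
filtration along $\Z$. This is a good $V$-filtration, and $\gr\cN$, the
specialization of $\cN$ to the normal bundle, is
holonomic~\cite{Kashiwara83}. Here, a holonomic $\cA$-module means one that comes
from a holonomic module on $\Z^\circ\times\CC^c$, for some dense open
$\Z^\circ\subset\Z$.

Resolving the Rees module gives a resolution $P^\bullet\to\cN$ by finite free
filtered $\cR$-modules, such that $\gr P^\bullet$ resolves $\gr\cN$. The complex
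$P^\bullet\otimes_\cR\widehat T_I$ has a complete and exhaustive filtration. Its
associated graded computes $\gr\cN\otimes^L_\cA T_I$, which is the Koszul complex
$\mathrm{Kos}_I$ of the commuting operators $\partial_i$ ($i\in I$) and $y_i$
($i\notin I$) on $\gr\cN$. Direct and inverse images preserve holonomicity, so
the total cohomology of $\mathrm{Kos}_I$ is finite-dimensional over $K$. In
particular, all but finitely many graded pieces are acyclic. By completeness and
exhaustiveness, the cohomology of $\Phi_I(\cN)$ is therefore that of a subquotient
complex with a finite filtration. It is thus finite-dimensional, and
$[\Phi_I(\cN)]=[\mathrm{Kos}_I]$.

It remains to show that $[\mathrm{Kos}_I]$ changes sign when one index is added to
$I$. After taking Koszul cohomology for the other $c-1$ operators, this becomes
the identity
\begin{equation}\label{eq:one-variable}
[\coker y]-[\ker y]=[\ker\partial]-[\coker\partial]
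\end{equation}
for a graded holonomic right module $\cG=\bigoplus\cG_d$ over
$\cD_K\langle y,\partial\rangle$. The map sending $g\in\cG_d$ to
$g\,y\partial+d\cdot g$ is a module endomorphism, so it satisfies a polynomial
equation over $\CC$. It follows that $y:\cG_d\to\cG_{d+1}$ and
$\partial:\cG_{d+1}\to\cG_d$ are bijective for $|d|\gg0$. For $d\gg0$ we then have
$\cG_d\cong\cG/\cG(y-1)$, which is finite-dimensional by holonomicity. So are the
kernel and cokernel of $y$, and hence so is every $\cG_d$. Both sides of
\eqref{eq:one-variable} now telescope to $[\cG_d]-[\cG_{-d}]$ for $d\gg0$.
\end{proof}

\subsection{Vanishing at non-characteristic points}

The next statement holds for an arbitrary Poisson structure.

\begin{proposition}\label{prop:vanishing}
Let $\Z\subset\X$ be an irreducible Poisson subvariety whose general point is not
characteristic. Then $\Phi_I(\cM_\pi^\bullet)=0$ for a suitable choice of
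coordinates and of $I$.
\end{proposition}

\begin{proof}
The image of $\pis$ is the annihilator of its kernel. Hence there is a one-form
$\theta$, defined at the generic point of $\Z$, such that
\[
(\pis\theta)|_\Z=0\qquad\text{and}\qquad\theta(\zeta)|_\Z=-1.
\]
The vector field $\pis\theta$ induces a $K$-linear endomorphism $E$ of $\m/\m^2$.
Let $a_1,\dots,a_c$ be its eigenvalues in an algebraic closure $\overline K$.

The operator $[\theta,-]$ is $K$-linear on $\Omega^1_\X\otimes K$. It restricts to
$E$ on $\m/\m^2$, because $H_f$ vanishes on $\Z$ for $f\in\m$. On the quotient
$\Omega^1_{K/\CC}$ it is the Koszul bracket of $\Z$, and it has square zero: its
image lies in $\ker\pis$ because $\pis$ preserves brackets, and it annihilates
$\ker\pis$ by the formula for the bracket. Thus the eigenvalues of $[\theta,-]$ are
the $a_i$ together with zeros. By \eqref{eq:trace},
\begin{equation}\label{eq:sum}
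a_1+\dots+a_c=-1.
\end{equation}

Choose a $\QQ$-linear map $K\to\QQ$ sending $1$ to $1$, and compose it with the
normalized field trace $\overline K\to K$. We obtain a Galois-invariant
$\QQ$-linear map $\ell:\overline K\to\QQ$ with $\ell(1)=1$. The sum of the
generalized eigenspaces of $E$ with $\ell(a_i)>0$ is then defined over $K$, as is
the sum of the remaining ones. Choose the coordinates $y_i$ so that those with
$i\in I$ span the first summand of $\m/\m^2$ and the others span the second. We
number the eigenvalues so that $I=\{i\mid\ell(a_i)>0\}$.

Since $\cM^\bullet_\pi$ is locally free, we have
$\Phi_I(\cM^\bullet_\pi)=\wedge^\bullet\cT_\X\otimes\widehat T_I$. Hamiltonian vector
fields are tangent to $\Z$, so $\dd_\pi$ preserves the filtration, as does
$\iota_\theta$. It suffices to show that the associated graded complex is acyclic.
By \eqref{eq:cartan}, it is enough to show that $L_\theta$ acts invertibly on it.

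The degree-zero part of $\pis\theta$ is the linear vector field in the variables
$y$ defined by $E$. Thus $L_\theta$ acts on
\[
\gr\Phi_I(\cM_\pi^\bullet)=(\wedge^\bullet\cT_\X\otimes K)\otimes_K
K[\,y_i\ (i\in I),\ \partial_i\ (i\notin I)\,]\otimes_K\cD_K
\]
by a locally finite $K$-linear operator on the first two factors. Its eigenvalues
have the form
\[
\lambda=-\sum_{i\in J}a_i+\sum_{i\in I}m_ia_i-\sum_{i\notin I}(m_i+1)a_i,
\qquad J\subset\{1,\dots,c\},\quad m_i\ge0.
\]
The three sums come from polyvectors, polynomials and derivatives of delta
functions, respectively. By the choice of $I$ and \eqref{eq:sum},
\[
\ell(\lambda)\ \ge\ -\sum_{i\in I}\ell(a_i)-\sum_{i\notin I}\ell(a_i)\ =\ 1 .
\]
Hence $\lambda\ne0$, as required.
\end{proof}

\section{The open leaf}

In this section $\pi$ is generically symplectic, and we prove
Theorem~\ref{thm:split}.

\subsection{The splitting}

\begin{proposition}\label{prop:section}
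The restriction map $\cM^\bullet_\pi\to j_*j^*\cM_\pi^\bullet\cong j_*\cK_\U[-n]$ has
a canonical section in the derived category.
\end{proposition}

\begin{proof}
Consider the dual complex of left modules
\[
\cN^\bullet=\mathcal{H}om_{\cD_\X}(\cM^\bullet_\pi,\cD_\X)
=\cD_\X\otimes_{\cO_\X}\Omega^{-\bullet}_\X .
\]
It lies in degrees $\le0$, and its zeroth cohomology is
$\cD_\X/\sum_f\cD_\X H_f$. Over $\U$ it is the Spencer resolution of $\cO_\U$. We will
extend this identification to a map $\cN^\bullet\to j_!\cO_\U$.

Choose a local volume form, and let $p$ be its pairing with $\pi^{n/2}$. Since the
Pfaffian is invariant under Hamiltonian flows, we have $H_f(p)=\zeta(f)p$, and
hence
\begin{equation}\label{eq:ps}
H_f\,p^s=s\,\zeta(f)\,p^s .
\end{equation}
Recall from~\cite{BB,Ginzburg} that
$j_!\cO_\U\cong\cD_\X[s]p^{s+m}/s\cD_\X[s]p^{s+m}$ for $m\gg0$. By Kashiwara's
theorem~\cite{Kashiwara76}, the roots of the Bernstein--Sato polynomial $b(s)$ of
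$p$ are negative. So $b(s+i)$ is nonzero at $s=0$ for all $i\ge0$, and the modules
$\cD_\X[s]p^{s+m}$ and $\cD_\X[s]p^s$ agree after localizing at $s=0$. Therefore
\[
j_!\cO_\U\cong\cD_\X[s]p^s/s\cD_\X[s]p^s .
\]
Let $\mathcal{J}\subset\cD_\X$ be the annihilator of the class of $p^s$ in this
quotient. By \eqref{eq:ps}, it contains every $H_f$. Multiplying $p$ by a unit $g$
conjugates the annihilator of $p^s$ in $\cD_\X[s]$ by $g^s$, and this automorphism
is the identity modulo $s$. Hence $\mathcal{J}$ is independent of the volume form,
and we obtain a global map
\[
\cN^\bullet\to\cD_\X/\mathcal{J}\cong j_!\cO_\U
\]
that is a quasi-isomorphism over $\U$.

Dualizing gives a map $j_*\cK_\U[-n]\to\cM_\pi^\bullet$ that is inverse to the
restriction map over $\U$. Its composite with the restriction map is an
endomorphism of $j_*\cK_\U[-n]$ that is the identity over $\U$, and so it is the
identity.
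\end{proof}

\subsection{The support of the complement}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Proposition~\ref{prop:section}, we have
$\cM_\pi^\bullet\cong j_*\cK_\U[-n]\oplus\cC^\bullet$, where $\cC^\bullet$ has coherent
cohomology and is supported in $\D$.

Let $\Z$ be an irreducible component of the support of $\cC^\bullet$. By Kashiwara's
equivalence, the conormal bundle of its smooth locus lies in the characteristic
variety of $\cM_\pi^\bullet$. Hence every $H_f$ is tangent to $\Z$, so that $\Z$ is a
Poisson subvariety. If its general point were not characteristic,
Proposition~\ref{prop:vanishing} would give $\Phi_I(\cM^\bullet_\pi)=0$, and
therefore $\Phi_I(\cC^\bullet)=0$. This contradicts Lemma~\ref{lem:supported}. Thus
$\Z\subset\Sigma$.

Conversely, let $x\in\D$ be a characteristic point, and put
$\delta_x=\cD_\X/\cD_\X\m_x$. Since $j_*\cK_\U\otimes^L_{\cD_\X}\delta_x=0$, the point
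$x$ will lie in the support of $\cC^\bullet$ provided that
$\wedge^\bullet\cT_\X\otimes\delta_x$ is not acyclic. This complex depends only on
the formal neighbourhood of $x$. By Weinstein's splitting
theorem~\cite{Weinstein}, it is the tensor product of the corresponding complexes
for the leaf and for the transversal. The first has one-dimensional cohomology. In
the second, the generator $\delta$ of the delta module is a nonzero cocycle of
degree zero, since $H_f\delta=-\zeta(f)(x)\,\delta=0$. So the support is exactly
$\Sigma$.

The local cohomology of $j_*\cK_\U$ along $\Sigma$ vanishes, so
$\cC^\bullet\cong R\Gamma_\Sigma\cM^\bullet_\pi$. Tensoring with $\cO_\X$ over $\cD_\X$
and taking hypercohomology gives the decomposition of $\HH^\bullet_\pi(\X)$, by
Grothendieck's algebraic de Rham theorem. Finally, polyvector fields form a
complex of locally free sheaves in nonnegative degrees, so their cohomology with
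supports in $\Sigma$ vanishes in degrees less than $\codim\Sigma$.
\end{proof}

\section{Composition factors and regularity}

In this section $\pi$ is holonomic, so that $n$ is even.

\subsection{The Grothendieck class}

Local Hamiltonian flows preserve the analytification of $\cM_\pi$ and of its local
cohomology $j_{\bS*}j_\bS^!\cM_\pi$ along each characteristic leaf. They therefore
preserve every component of the characteristic varieties of these objects. It
follows that the supports of their composition factors are Poisson subvarieties.
Since the flows are transitive on $\bS$, it also follows that the cohomology modules
of $j_\bS^!\cM_\pi$ are connections on all of $\bS$.

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
Let $\xi$ be the difference of the two sides of \eqref{eq:main}, and suppose that
$\xi\ne0$. Choose $\Z$ maximal among the supports of the simple modules that have a
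nonzero coefficient in $\xi$. It is a Poisson subvariety. The functor
$\Phi_\varnothing$ for $\Z$ annihilates modules whose support does not contain $\Z$,
and sends distinct simple modules with support $\Z$ to distinct simple connections
over $K$, up to a common shift. Hence $\Phi_\varnothing(\xi)\ne0$.

By base change, $\Phi_\varnothing(j_{\bS*}j_\bS^!\cM_\pi)$ equals
$\Phi_\varnothing(\cM_\pi)$ if $\bS$ contains the generic point of $\Z$, and vanishes
otherwise. If the general point of $\Z$ is characteristic, exactly one $\bS$
contains the generic point, and so $\Phi_\varnothing(\xi)=0$. If it is not, then
Lemma~\ref{lem:class} and Proposition~\ref{prop:vanishing} give
\[
\Phi_\varnothing(\xi)=[\Phi_\varnothing(\cM_\pi)]=\pm[\Phi_I(\cM_\pi^\bullet)]=0 .
\]
In either case we have a contradiction, which proves \eqref{eq:main}.

For the last statement, take $\Z=\{x\}$ and $I=\{1,\dots,n\}$. Then $\widehat T_I$ is
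the completed local ring of $x$, and $\Phi_I(\cM_\pi^\bullet)$ is the formal Poisson
complex. By Lemma~\ref{lem:class}, its Euler characteristic is that of
$j_x^!\cM_\pi$. Since $\X$ and its leaves have even dimension, \eqref{eq:main} shows
that this is $\rank\cV_\bS$ if $x\in\bS$, and zero if $x$ is not characteristic.
\end{proof}

\subsection{The modular form}

Let $\bS$ be a characteristic leaf. Given a local volume form on $\X$, its modular
form is defined by
\[
\eta_\bS(H_f)=\zeta(f)|_\bS .
\]
This makes sense precisely because $\zeta$ is tangent to $\bS$. The form is closed,
being the connection form of a flat connection. Changing the volume form adds the
logarithmic differential of a unit on $\X$, which does not affect its poles.

Let $\widetilde\bS$ be the normalization of $\overline\bS$. We use Deligne's
criterion~\cite[II.4.1]{Deligne} in the following form. An algebraic connection on
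$\bS$ has regular singularities along $\overline\bS\setminus\bS$ if and only if, for
each boundary divisor in $\widetilde\bS$, it is regular on a family of transverse
discs that fills out a neighbourhood of a general point of that divisor. In
particular, $\dd+\eta_\bS$ is regular if and only if $\eta_\bS$ has at most simple
poles along these divisors.

\begin{lemma}\label{lem:quotient}
The minimal extension of the connection $\dd-\eta_\bS$ is a composition factor of
$\cM_\pi$.
\end{lemma}

\begin{proof}
This is the quotient constructed in~\cite[Section 3]{PS}. On an open set where $\bS$
is closed, divide \eqref{eq:top} by the right ideal generated by the functions
vanishing on $\bS$. The result is the direct image of the rank-one module on $\bS$
with a generator $e$ satisfying $e\,H_f=\eta_\bS(H_f)\,e$. The Liouville volume form
of $\bS$ is invariant under Hamiltonian flows, and it converts this module into the
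connection $\dd-\eta_\bS$.
\end{proof}

\begin{lemma}\label{lem:fuchs}
Suppose that $\eta_\bS$ has at most simple poles. Then every composition factor of
$\cM_\pi$ with support $\overline\bS$ is regular.
\end{lemma}

\begin{proof}
The statement is local, so assume that $\X$ is affine and has a volume form. Let
$\cN$ be such a factor. Its characteristic variety over $\bS$ is the conormal bundle,
so it is the minimal extension of a connection $\cL$ on $\bS$.

In the presentation \eqref{eq:top} we have $PH_f\equiv[P,H_f]+\zeta(f)P$ for every
operator $P$. Thus right multiplication by $H_f$ preserves each step of the order
filtration on $\cM_\pi$, and hence each step of the induced good filtration on $\cN$.
In a sufficiently large step, take the sections annihilated by the ideal of
$\overline\bS$. They form a coherent sheaf on $\overline\bS$ that extends $\cL$ and is
stable under all vector fields $\pis\theta$. These vector fields lift to the
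normalization~\cite{Seidenberg}. We therefore obtain a lattice for $\cL$ on
$\widetilde\bS$ that is stable under every $\nabla_{\pis\theta}$.

Let $\B\subset\widetilde\bS$ be a boundary divisor, with equation $y$ at its generic
point. Its image in $\X$ is a Poisson subvariety of odd dimension. The general point
of this image is not characteristic, since the characteristic leaves are finite in
number and have even dimension. So there is a one-form $\theta$ such that, at the
generic point of the image, $\pis\theta$ vanishes and $\theta(\zeta)$ does not.

The lift $w$ of $\pis\theta$ is tangent to $\B$, and $\B$ is generically \'etale over
its image. Hence $w$ vanishes on $\B$, and we may write $w=yw'$. Since $\eta_\bS$ is
closed and has at most a simple pole, it equals $\rho\,\dd y/y$ plus a regular form,
with $\rho$ regular. Therefore
\[
\rho\,w'(y)|_\B=\eta_\bS(w)|_\B=\theta(\zeta)|_\B\ne0 .
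\]
Thus $w'$ is generically transverse to $\B$. Our lattice is stable under
$\nabla_{yw'}$, so $\cL$ has a regular singularity on the general integral curve of
$w'$ through $\B$. Deligne's criterion now shows that $\cL$, and hence $\cN$, is
regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Statement 1 implies statement 2 by Lemma~\ref{lem:quotient}.

Assume statement 2. We show that every simple connection $\cL$ with a nonzero
coefficient in $\cV_\bS$ is regular, by descending induction on $\dim\bS$. Consider
the multiplicity of the minimal extension of $\cL$ on the right side of
\eqref{eq:main}. Apart from $\bS$ itself, only leaves whose boundary contains $\bS$
can contribute. Their terms involve only regular modules, by induction and the
stability of regularity under direct images. So if $\cL$ were irregular, this
multiplicity would be its coefficient in $\cV_\bS$. Its minimal extension would then
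be a composition factor of $\cM_\pi$, contradicting Lemma~\ref{lem:fuchs}. Thus the
right side of \eqref{eq:main} involves only regular simple modules, and statement 1
follows.

The convergent and formal Poisson complexes at $x$ compute $R\mathcal{H}om$ from the
dual of $\cM_\pi$ into $\cO^{\mathrm{an}}_{\X,x}$ and $\widehat\cO_{\X,x}$,
respectively. By a theorem of Kashiwara and Kawai~\cite[Section 6.4]{KK}, a holonomic
module is regular if and only if these two solution complexes agree at every point.
Duality preserves regularity, so statements 1 and 3 are equivalent.

Finally, suppose that $\X$ is projective and the statements hold. By Riemann--Roch,
the Euler characteristic of $\HH_\pi^\bullet(\X)$ is
$\sum_i(-1)^i\chi(\wedge^i\cT_\X)=\int_\X c_n(\X)=\chi(\X)$. By \eqref{eq:main} and the
comparison theorem for regular connections, it is also
$\sum_\bS\rank(\cV_\bS)\chi(\bS)$.
\end{proof}

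\section{Examples}\label{sec:examples}

\subsection{Hilbert schemes and Lie algebras}

\begin{example}
Let $\mathsf{Y}$ be a smooth surface with a nonzero Poisson structure that vanishes on
the curve $\mathsf{C}$. Bottacin's Poisson structure on the Hilbert scheme
$\mathsf{Y}^{[k]}$ has open leaf $(\mathsf{Y}\setminus\mathsf{C})^{[k]}$. By
Theorem~\ref{thm:split}, the cohomology of this leaf is a direct summand of
$\HH^\bullet_\pi(\mathsf{Y}^{[k]})$ in every degree, even if $\mathsf{C}$ is non-reduced.
A subscheme on a characteristic leaf meets $\mathsf{C}$ only in its singular
locus~\cite[Section 3.3]{MPS22}. So the complementary complex is supported on the
subschemes that meet this locus, and it vanishes if $\mathsf{C}$ is smooth.
\end{example}

\begin{example}
The dual of the Lie algebra $\aff_k$ of affine transformations of $\CC^k$ is an open
Poisson subvariety of such a Hilbert scheme, with $\mathsf{C}$
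smooth~\cite[Section 4.5]{MPS22}. Hence $\Sigma=\varnothing$. The affine group acts
simply transitively on its open coadjoint orbit, which therefore has the homotopy type
of the unitary group. We conclude that
\[
\HH^\bullet(\aff_k,\Sym\aff_k)\cong\wedge^\bullet(\xi_1,\xi_3,\dots,\xi_{2k-1}),
\qquad\deg\xi_i=i.
\]
This cohomology was shown to be finite-dimensional in~\cite{MPS22}. Its vanishing in
degree two agrees with the linearization theorem of Dufour and Zung~\cite{DZ}.
\end{example}

\begin{example}
Let $\fg$ be the Lie algebra of a connected linear algebraic group $\mathsf{G}$, and
suppose that $\X=\fg^\vee$ is holonomic. For a characteristic coadjoint orbit $\bS$, the
pullback of $\eta_\bS$ along an orbit map $\mathsf{G}\to\bS$ is
$\pm\,\dd\log\det\mathrm{Ad}$. This defines a regular connection. Regularity can be
tested on curves, and curves in $\bS$ lift to $\mathsf{G}$ after a finite cover. Hence
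$\cM_\pi$ is regular by Theorem~\ref{thm:regular}.
\end{example}

\subsection{An irregular singularity}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $g=y^2-u$. The vector fields $\partial_x$, $v\partial_v$, $u\partial_u-\partial_x$
and $\partial_y$ commute, and the first two annihilate $g$. So the bivector
\[
\pi=v\,\partial_x\wedge\partial_v+g\,(u\partial_u-\partial_x)\wedge\partial_y
\]
is Poisson. Its Pfaffian is $uvg$ up to a constant, which is reduced. The Hamiltonian
vector fields of the coordinates are
\[
H_x=v\partial_v-g\partial_y,\qquad H_y=g\partial_x-gu\partial_u,\qquad
H_u=gu\partial_y,\qquad H_v=-v\partial_x,
\]
and therefore
\[
\zeta=(1-2y)\,\partial_x+(2u-y^2)\,\partial_y+2uy\,\partial_u .
\]

We first check holonomicity. At a point where $\pi\ne0$, the transverse structure is a
point or a surface with reduced degeneracy curve, so $\pi$ is holonomic there. The zeros
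of $\pi$ are given by $v=g=0$. Near a zero with $u\neq0$, we replace $x$ by the analytic
coordinate $x'=x+\log u$ and find
\[
\pi=v\,\partial_{x'}\wedge\partial_v+ug\,\partial_u\wedge\partial_y .
\]
This is a product of holonomic surfaces, and so it is holonomic. The remaining zeros form
the $x$-axis, on which $\zeta=\partial_x$. Over this axis, the characteristic variety is
annihilated by $\zeta$, so it has dimension at most four. Hence $\pi$ is holonomic
everywhere.

Now consider the leaf $\bS=\{u=v=0,\ y\ne0\}$. On it we have
\[
H_x=-y^2\partial_y,\qquad H_y=y^2\partial_x,\qquad
\zeta=(1-2y)\,\partial_x-y^2\partial_y .
\]
Thus $\bS$ is characteristic, and its modular form is
\[
\eta_\bS=-\dd x-\frac{\dd y}{y^2}+2\,\frac{\dd y}{y}.
\]
This form has a double pole along the boundary $y=0$ of the plane $\overline\bS$. By
Theorem~\ref{thm:regular}, the module $\cM_\pi$ is irregular.
\end{proof}

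Concretely, Lemma~\ref{lem:quotient} gives a composition factor with the flat section
$y^2e^{1/y-x}$. By Theorem~\ref{thm:regular}, the convergent and formal Poisson
cohomologies of this structure differ at some point of $\CC^4$.

\end{document}
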